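\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Disk}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\A}{\mathrm{Area}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\title{A short proof that the stable Schoen--Wolfson cones are minimizing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

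\begin{abstract}
Gaia, Li and Orriols recently proved that every Schoen--Wolfson cone $C_{p,p+1}$ has least area among Lagrangian disks with the same boundary. We give a short proof of their theorem, under the same hypotheses and for all $p\geq1$ at once. We keep their Lagrange multiplier, but place its poles explicitly, at the zeros of a Faber polynomial. The main estimate then follows from one integration-by-parts identity, applied to the minimizer of a quadratic form.
\end{abstract}

\maketitle

\section{Introduction}\label{s: intro}

A surface in a symplectic $4$-manifold $(M,\omega)$ is \emph{Lagrangian} if $\omega$ restricts to zero on it. Given a compatible metric, one may try to minimize the area within this class. Schoen and Wolfson \cite{SW} constructed parametrized minimizers and found that, besides branch points, they can have isolated conical singularities. These are modeled on the cones $C_{p,q}\subset\CC^2$, with $p,q$ coprime positive integers, which are the images of the conformal Lagrangian maps
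\begin{equation}\label{eq: cone}
u_{p,q}(re^{i\theta})=r^{\sqrt{pq}}\,\gamma_{p,q}(e^{i\theta}),
\qquad
\gamma_{p,q}(e^{i\theta})=\frac{1}{\sqrt{p+q}}\left(\sqrt q\,e^{ip\theta},\,i\sqrt p\,e^{-iq\theta}\right).
\end{equation}
Here $\CC^2$ carries the form $\omega=\dif x_1\wedge\dif y_1+\dif x_2\wedge\dif y_2$. The nonflat stable cones are those with $|p-q|=1$ \cite[Section~7]{SW}. Which of them are actually minimizing remained unknown until Gaia, Li and Orriols \cite{GLO} showed that all of them are.

\subsection{Main result}
Let $\Disk\subset\CC$ be the unit disk. An $H^1$ map $u$ from a planar domain to $\CC^2$ is called \emph{weakly Lagrangian} if $u^*\omega=0$ a.e., and its area is $\A(u)=\int|\p_xu\wedge\p_yu|\,\dif x\,\dif y$. The purpose of this note is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem~1.1]{GLO}}]\label{thm: main}
Let $p\geq1$ be an integer and let $F\in H^{1/2}(\Sp^1,\Sp^1)$ have degree one. Every weakly Lagrangian $u\in H^1(\Disk,\CC^2)$ with trace $\gamma_{p,p+1}\circ F$ satisfies
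\[
\A(u)\geq\pi\sqrt{p(p+1)}=\A(C_{p,p+1}\cap B_1).
\]
\end{thm}

Apart from basic facts about Sobolev spaces, we quote only the existence of isothermal coordinates, the uniformization theorem, and the lifting of $H^{1/2}$ maps of the circle. No result of \cite{GLO} is assumed.

\subsection{Previous work}
Topological arguments had shown that some singular cone must be minimizing, without identifying it \cite{SW,Wolfson}. To our knowledge, \cite{GLO} contains the only earlier proof of Theorem~\ref{thm: main}, and we borrow several of its ideas:
\begin{itemize}
\item a Green's function with $p$ poles is used as a multiplier for the Lagrangian constraint;
\item the first complex coordinate is compared with an explicit solution;
\item the competitor is extended by a piece of the cone before it is reparametrized.
\end{itemize}
The functional $E_G$ defined below, its relation to Wente's inequality, and the device of shrinking the multiplier to gain coercivity go back to Gaia, Orriols and Rivi\`ere \cite{GOR}.

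For $p>1$, most of the work in \cite{GLO} lies in two places. The second coordinate is estimated in \cite[Section~4]{GLO} by means of a family of flat connections, an inequality for concatenated loops, an integration over the family, and an operator inequality. The poles are then located in \cite[Section~5]{GLO} by the implicit function theorem, and the energy is expanded to second order in the boundary parametrization. We replace the first argument by the identity in Lemma~\ref{lem: identity}. We replace the second by an explicit choice of poles, for which the second-order terms disappear in a limit, so that their sign is irrelevant.

The tools behind these two changes are classical. The polynomials we use are those of Faber \cite{Faber}, and the use of conjugate functions to estimate boundary quadratic forms is familiar from the work of Hersch, Payne and Schiffer \cite{HPS} on Steklov eigenvalues.

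\subsection{Structure of the proof}
From now on
\[
q:=p+1,\qquad \kappa:=\sqrt{pq},\qquad\text{so that}\qquad p<\kappa<q .
\]
We write $E(u)=\frac12\int|\nabla u|^2$ for the Dirichlet energy, or $E(u;\Omega)$ to specify the domain. For a complex-valued function $v$ and a real weight $G$, set
\[
J(v):=\det Dv=|\p_zv|^2-|\p_{\bar z}v|^2,
\qquad
E_G(v):=E(v)+\int GJ(v).
\]
A map $u=(v,w)$ is weakly Lagrangian exactly when $J(v)+J(w)=0$ a.e. In that case, for every bounded $G$,
\begin{equation}\label{eq: splitting}
E(u)=E_G(v)+E_G(w).
\end{equation}
We apply this on a lemniscate domain $\{|B|<1\}$, where $B$ is a polynomial of degree $p$ and $G$ is a smoothing of $-\frac1p\log|B|$. The outcome is Theorem~\ref{thm: lemniscate}, a lower bound for $E(u)$ with the sharp coefficient on the two boundary Fourier modes of the cone and a crude error on the others.

After some preliminaries in Section~\ref{s: fourier}, we show in Section~\ref{s: reduction} that this bound suffices. We extend the competitor to the plane by the cone and choose $B$ so that, on $\{|B|=R^p\}$, the boundary values differ from those of the cone by $O(R^{\kappa-q})$. The total error is the square of this quantity, and it tends to zero as $R\to\infty$. The terms $E_G(w)$ and $E_G(v)$ are estimated in Sections~\ref{s: penalized} and~\ref{s: proof}, respectively.

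\subsection{Statement on AI usage}
This note, including its proofs, was written by an AI model with access to \cite{GLO}.

\section{Boundary Fourier series and smooth weights}\label{s: fourier}

Let $\Omega\subset\CC$ be the interior of a smooth Jordan curve, and fix a \emph{boundary coordinate}, that is, an orientation-preserving diffeomorphism $\eta:\p\Omega\to\R/2\pi\Z$. For $v\in H^1(\Omega)=H^1(\Omega,\CC)$ put
\[
v_n:=\frac1{2\pi}\int_{\p\Omega}v\,e^{-in\eta}\,\dif\eta,\qquad n\in\Z .
\]
The trace theorem gives $\sum_n(1+|n|)|v_n|^2\leq C\|v\|_{H^1}^2$. By Stokes' theorem and density, for $v,\chi\in H^1(\Omega)$,
\begin{equation}\label{eq: stokes}
\int_\Omega\dif\bar\chi\wedge\dif v=2\pi i\sum_n n\,v_n\overline{\chi_n},
\qquad\text{and in particular}\qquad
\int_\Omega J(v)=\pi\sum_n n|v_n|^2 .
\end{equation}
With the convention ${\star}\dif x=\dif y$, ${\star}\dif y=-\dif x$, we have $E_G(v)=\mathcal E_G(v,v)$ for the hermitian form
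\[
\mathcal E_G(v,\chi):=\frac12\int_\Omega\dif\bar\chi\wedge({\star}\dif v-iG\,\dif v).
\]
The integral converges absolutely if $G$ is bounded, and also if $G\in L^2$ and $\nabla v$ is bounded. We call $v^*\in H^1(\Omega)$ a \emph{$G$-conjugate} of $v$ if
\[
\dif v^*={\star}\dif v-iG\,\dif v .
\]
When such a function exists, \eqref{eq: stokes} gives
\begin{equation}\label{eq: conjugate}
\mathcal E_G(v,\chi)=\pi\sum_n in\,v^*_n\,\overline{\chi_n}
\qquad\text{for all }\chi\in H^1(\Omega).
\end{equation}

For $0<s<1$, a real function $G\in C^\infty(\overline\Omega)$ will be called a \emph{weight of mass $s$} if
\begin{equation}\label{eq: weight}
\Delta G\leq0\ \text{ in }\Omega,\qquad G=0\ \text{ and }\ {\star}\dif G=-s\,\dif\eta\ \text{ along }\p\Omega .
\end{equation}
Along $\p\Omega$, the form ${\star}\dif G$ is the outer normal derivative of $G$ times the length element, so $\int_\Omega(-\Delta G)=2\pi s$. The next lemma is a form of Wente's inequality with the sharp constant \cite{BC,Topping}. We recall the standard proof.

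\begin{lem}\label{lem: wente}
If $G$ is a weight of mass $s$, then $E_G(v)\geq(1-s)E(v)$ for all $v\in H^1(\Omega)$.
\end{lem}

\begin{proof}
By density we may take $v\in C^\infty(\overline\Omega)$. For $a\in\Omega$ let $g_a=-\log|\Psi_a|$, where $\Psi_a:\Omega\to\Disk$ is a Riemann map with $\Psi_a(a)=0$. By Green's formula, $G$ is the integral of the functions $g_a$ against the nonnegative density $-\frac1{2\pi}\Delta G(a)$, whose total mass is $s$. It is therefore enough to prove $|\int_\Omega g_aJ(v)|\leq E(v)$. By conformal invariance we may assume $\Omega=\Disk$ and $a=0$. Applying \eqref{eq: stokes} on the disks $\{|z|<r\}$ and using $|n|\leq n^2$, we get
\[
\left|\int_\Disk\log\frac1{|z|}\,J(v)\right|
=\left|\int_0^1\left(\int_{|z|<r}J(v)\right)\frac{\dif r}{r}\right|
\leq\frac12\int_0^1\!\!\int_0^{2\pi}|\p_\theta v|^2\,\dif\theta\,\frac{\dif r}{r}
\leq E(v).\qedhere
\]
\end{proof}

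\section{Reduction to an energy bound on lemniscates}\label{s: reduction}

\begin{thm}\label{thm: lemniscate}
Let $B$ be a polynomial of degree $p$. Suppose that $\Omega=\{|B|<1\}$ is the interior of a smooth Jordan curve, on which $B=e^{ip\eta}$ for a boundary coordinate $\eta$. Then every weakly Lagrangian map $U=(v,w)\in H^1(\Omega,\CC^2)$ satisfies
\[
E(U)\geq\pi\kappa\left(|v_p|^2+|w_{-q}|^2\right)-2\pi\sum_{n\neq-q}|n|\,|w_n|^2 .
\]
\end{thm}

We postpone the proof to Sections~\ref{s: penalized} and~\ref{s: proof}. To pass from energy to area we need the following variant of Morrey's $\eps$-conformality lemma \cite{Morrey}, which is proved by the usual argument.

\begin{lem}\label{lem: morrey}
Given $u\in H^1(\Disk,\CC^2)$ and $\delta>0$, there is a smooth orientation-preserving diffeomorphism $\phi:\CC\to\CC$, holomorphic near $\CC\setminus\phi^{-1}(\Disk)$, such that $\phi(z)=z+O(1)$ at infinity and
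\[
E(u\circ\phi;\phi^{-1}(\Disk))<\A(u)+\delta .
\]
\end{lem}

\begin{proof}
Let $M=Du^{T}Du$, so that $\A(u)=\int_\Disk\sqrt{\det M}$. For a bounded field $S$ of real traceless symmetric $2\times2$ matrices, the energy of $u$ in the metric $e^S$ is $I(S):=\frac12\int_\Disk\operatorname{tr}(e^{-S}M)$. Put $M_k=M+k^{-1}\Id$. Define a bounded field $S_k$ by $e^{S_k}=M_k/\sqrt{\det M_k}$ where $|\nabla u|\leq k$, and $S_k=0$ elsewhere. Since $M\leq M_k$,
\[
I(S_k)\leq\int_\Disk\sqrt{\det M_k}+\frac12\int_{\{|\nabla u|>k\}}|\nabla u|^2\longrightarrow\A(u)\qquad\text{as }k\to\infty .
\]
Fix a large $k$ and approximate $S_k$, boundedly and a.e., by smooth fields with compact support in $\Disk$. By dominated convergence, one such field $S$ has $I(S)<\A(u)+\delta$.

Extend $S$ by zero. Through isothermal coordinates, the smooth metric $e^S$ defines a complex structure on $\CC\cup\{\infty\}$, which is the standard one off the support of $S$. By uniformization there is a biholomorphism $\phi$ from the standard sphere onto this one, and we may normalize it so that $\phi(z)=z+O(1)$ at infinity. Conformal invariance gives $E(u\circ\phi;\phi^{-1}(\Disk))=I(S)$.
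\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main} assuming Theorem~\ref{thm: lemniscate}]
\emph{Step 1: extension to the plane.} We begin as in \cite[Section~3]{GLO}. A map of degree zero in $H^{1/2}(\Sp^1,\Sp^1)$ has the form $e^{ig}$ with $g\in H^{1/2}(\Sp^1,\R)$; see \cite[Theorem~5.1 and Section~12.1]{BM}. Thus $F(e^{i\theta})=e^{i(\theta+g)}$ for such a $g$. Extend $g$ to a real $H^1$ function on $\{1<|z|<2\}$ vanishing on the outer circle, and extend $u$ to this annulus by $\gamma_{p,q}(e^{i(\theta+g)})$. The added piece has differential of rank at most one, so it is weakly Lagrangian and has no area. After rescaling the domain, we may therefore assume that $u|_{\p\Disk}=\gamma_{p,q}$.

Now set $u=u_{p,q}$ outside $\Disk$. Fix $\delta>0$, take $\phi$ from Lemma~\ref{lem: morrey}, and consider the weakly Lagrangian map
\[
U=(v,w):=u\circ\phi\in H^1_{\mathrm{loc}}(\CC,\CC^2).
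\]

\emph{Step 2: choice of the polynomial.} Let $B$ be the polynomial part of the Laurent series of $\phi^p$ at infinity, known as the $p$-th Faber polynomial. It is monic of degree $p$, and $\phi^p=B+O(|z|^{-1})$. The root $\zeta:=B^{1/p}=z+O(1)$ is a holomorphic coordinate near infinity, and $(\phi/\zeta)^p=1+O(|z|^{-q})$. As $\phi/\zeta\to1$, it follows that for large $|\zeta|$
\[
\phi=\zeta\,e^{h(\zeta)},\qquad h(\zeta)=\sum_{n\geq q}c_n\zeta^{-n}.
\]
For large $R$, the set $\Omega_R:=\{|B|<R^p\}$ contains $\phi^{-1}(\overline\Disk)$ and is the interior of the curve $\zeta=Re^{i\eta}$. Hence Theorem~\ref{thm: lemniscate} applies on $\Omega_R$, with the polynomial $B/R^p$. Writing $h(Re^{i\eta})=X(\eta)+iY(\eta)$ with $X,Y$ real, we have
\begin{equation}\label{eq: XY}
\int_0^{2\pi}X\,\dif\eta=\int_0^{2\pi}Y\,\dif\eta=\int_0^{2\pi}Y'\,\dif\eta=0,
\qquad \|X\|_{C^1}+\|Y\|_{C^1}=O(R^{-q}).
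\end{equation}
Here and below, the implied constants depend on $p$ and $\phi$ but not on $R$.

\emph{Step 3: upper bound for the energy.} The energy density of $u_{p,q}$ is $\kappa^2r^{2\kappa-1}\dif r\wedge\dif\theta=\dif(\frac\kappa2r^{2\kappa}\dif\theta)$. The outer boundary of $\phi(\Omega_R)\setminus\Disk$ is the curve $r=Re^{X}$, $\theta=\eta+Y$. By conformal invariance and Stokes' theorem,
\[
E(U;\Omega_R\setminus\phi^{-1}(\Disk))=\frac\kappa2R^{2\kappa}\int_0^{2\pi}e^{2\kappa X}(1+Y')\,\dif\eta-\pi\kappa .
\]
The integrand is $1+2\kappa X+Y'+O(R^{-2q})$, and the linear terms integrate to zero by \eqref{eq: XY}. Adding the energy in $\phi^{-1}(\Disk)$ gives
\begin{equation}\label{eq: upper}
E(U;\Omega_R)\leq\A(u)+\delta-\pi\kappa+\pi\kappa R^{2\kappa}+O(R^{2\kappa-2q}).
\end{equation}

\emph{Step 4: lower bound for the energy.} By \eqref{eq: cone}, on $\p\Omega_R$ we have
\[
e^{-ip\eta}v=\sqrt{\tfrac{q}{p+q}}\,R^\kappa e^{\kappa X+ipY},
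\qquad
e^{iq\eta}w=i\sqrt{\tfrac{p}{p+q}}\,R^\kappa e^{\kappa X-iqY}.
\]
By \eqref{eq: XY}, both exponentials on the right have mean $1+O(R^{-2q})$, so
\[
|v_p|^2+|w_{-q}|^2=R^{2\kappa}+O(R^{2\kappa-2q}).
\]
Moreover $|n|\leq(q+1)(n+q)^2$ for $n\neq-q$, so Parseval's identity gives
\[
2\pi\sum_{n\neq-q}|n|\,|w_n|^2\leq(q+1)\int_0^{2\pi}\left|\p_\eta(e^{iq\eta}w)\right|^2\dif\eta=O(R^{2\kappa-2q}).
\]
Theorem~\ref{thm: lemniscate} now yields $E(U;\Omega_R)\geq\pi\kappa R^{2\kappa}-O(R^{2\kappa-2q})$. Comparing with \eqref{eq: upper},
\[
\A(u)+\delta\geq\pi\kappa-O(R^{2\kappa-2q}).
\]
Since $\kappa<q$, the theorem follows on letting $R\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Minimizers of a penalized energy functional}\label{s: penalized}

In this section $\Omega$ and $\eta$ are as in Section~\ref{s: fourier}, and $G$ is any weight of mass $s\in(0,1)$. Note that $n(n+s)\geq0$ for all $n\in\Z$. The second coordinate will be controlled by the following estimate.

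\begin{prop}\label{prop: second}
Every $w\in H^1(\Omega)$ satisfies
\[
E_G(w)+\pi\sum_{n\neq-q}\sqrt{n(n+s)}\,|w_n|^2\geq\pi\sqrt{q(q-s)}\,|w_{-q}|^2 .
\]
\end{prop}

The proof rests on a comparison between the signed areas enclosed by a function and by its conjugate.

\begin{lem}\label{lem: identity}
If $f\in H^1(\Omega)$ has a $G$-conjugate $f^*$, then
\begin{equation}\label{eq: identity}
\sum_n n\,|f^*_n|^2=\sum_n(n+s)|f_n|^2+\frac1{2\pi}\int_\Omega|f|^2\Delta G .
\end{equation}
\end{lem}

The penalty in Proposition~\ref{prop: second} is chosen so that, for a minimizer, the two sums in \eqref{eq: identity} agree term by term except at $n=-q$.

\begin{proof}[Proof of Proposition~\ref{prop: second} assuming Lemma~\ref{lem: identity}]
Neither side changes when a constant is added to $w$, so we work in $\mathcal H:=\{w\in H^1(\Omega):w_0=0\}$. The hermitian form
\[
Q(w,\chi):=\frac1\pi\,\mathcal E_G(w,\chi)+\sum_{n\neq-q}\sqrt{n(n+s)}\,w_n\overline{\chi_n}
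\]
is bounded on $\mathcal H$ by the trace theorem, and coercive by Lemma~\ref{lem: wente} and the Poincar\'e inequality. Hence $Q(w,w)$ attains a minimum $m>0$ on the closed affine hyperplane $\{w\in\mathcal H:w_{-q}=1\}$, say at $f$. By homogeneity, it suffices to show that $m^2\geq q(q-s)$.

For each $\chi\in\mathcal H$, the minimizer $f$ is $Q$-orthogonal to $\chi-\chi_{-q}f$, that is,
\begin{equation}\label{eq: EL}
Q(f,\chi)=m\,\overline{\chi_{-q}} .
\end{equation}
Taking $\chi\in C_c^\infty(\Omega)$ shows that the $L^2$ form ${\star}\dif f-iG\,\dif f$ is weakly closed. Since $\Omega$ is smooth and simply connected, this form has a primitive $f^*\in H^1(\Omega)$, which is a $G$-conjugate of $f$. Next take $\chi$ with trace $e^{in\eta}$, $n\neq0$. By \eqref{eq: conjugate}, equation \eqref{eq: EL} becomes
\[
in\,f^*_n=-\sqrt{n(n+s)}\,f_n\quad\text{for }n\neq0,-q,
\qquad\qquad
-iq\,f^*_{-q}=m .
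\]
Thus $n|f_n^*|^2=(n+s)|f_n|^2$ for $n\neq0,-q$, and the same holds for $n=0$ because $f_0=0$. What remains of \eqref{eq: identity} is
\[
-\frac{m^2}{q}=s-q+\frac1{2\pi}\int_\Omega|f|^2\Delta G .
\]
As $\Delta G\leq0$, we conclude that $m^2\geq q(q-s)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem: identity}]
Since ${\star}\dif z=-i\,\dif z$ and ${\star}\dif\bar z=i\,\dif\bar z$, we have $\p_zf^*=-i(1+G)\p_zf$ and $\p_{\bar z}f^*=i(1-G)\p_{\bar z}f$. Therefore
\begin{equation}\label{eq: jacobians}
J(f^*)-J(f)=G|\nabla f|^2+G^2J(f).
\end{equation}
To integrate the right-hand side, consider first any $\psi\in C^\infty(\overline\Omega)$. The product rule gives
\[
2\Re\mathcal E_G(\psi,G\psi)
=\int_\Omega\left(G|\nabla\psi|^2+2G^2J(\psi)\right)
+\frac12\int_\Omega\dif(G^2)\wedge\Im(\bar\psi\,\dif\psi)
+\frac12\int_\Omega\nabla G\cdot\nabla|\psi|^2 .
\]
Integrate the last two terms by parts, using \eqref{eq: weight} and $\dif\Im(\bar\psi\,\dif\psi)=2J(\psi)\,\dif x\wedge\dif y$. This gives
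\begin{equation}\label{eq: test}
2\Re\mathcal E_G(\psi,G\psi)
=\int_\Omega\left(G|\nabla\psi|^2+G^2J(\psi)\right)
-\pi s\sum_n|\psi_n|^2-\frac12\int_\Omega|\psi|^2\Delta G .
\end{equation}
Both sides are continuous in $H^1(\Omega)$, so we may take $\psi=f$. The left-hand side then vanishes by \eqref{eq: conjugate}, because $Gf$ has zero trace. In view of \eqref{eq: jacobians}, equation \eqref{eq: test} reads
\[
\int_\Omega J(f^*)=\int_\Omega J(f)+\pi s\sum_n|f_n|^2+\frac12\int_\Omega|f|^2\Delta G,
\]
and \eqref{eq: stokes} turns this into \eqref{eq: identity}.
\end{proof}

\begin{remark}
Proposition~\ref{prop: second} plays the role of \cite[Proposition~4.1]{GLO}. The latter concerns Green's functions and has a more favorable sign on the remaining negative modes, which we do not need. For those weights and $f_0=0$, the inequality obtained by dropping the last term of \eqref{eq: identity} is the limit $t\to0$ of the family of inequalities in the proof of \cite[Proposition~4.3]{GLO}. The point here is that this one case is elementary, and that it is enough.
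\end{remark}

\section{Proof of the energy bound on lemniscates}\label{s: proof}

Let $B$, $\Omega$ and $\eta$ be as in Theorem~\ref{thm: lemniscate}, and define
\[
G_\eps:=\frac1{2p}\log\frac{1+\eps}{|B|^2+\eps},\qquad\eps\geq0 .
\]
For $\eps>0$ this function is smooth, vanishes on $\p\Omega$, and satisfies
\[
\Delta G_\eps=-\frac{2\eps|B'|^2}{p(|B|^2+\eps)^2}\leq0\ \text{ in }\Omega,
\qquad
{\star}\dif G_\eps=-\frac{\dif\arg B}{p(1+\eps)}=-\frac{\dif\eta}{1+\eps}\ \text{ along }\p\Omega .
\]
So $G_\eps$ is a weight of mass $(1+\eps)^{-1}$. Also $0\leq G_\eps\leq G_0=-\frac1p\log|B|$, so $G_\eps\to G_0$ in $L^2(\Omega)$ as $\eps\to0$, by dominated convergence.

For the first coordinate we use the comparison function of \cite[Proposition~5.1]{GLO}, whose conjugate is also explicit.

\begin{lem}\label{lem: first}
The function $V:=|B|^{\kappa/p-1}B$ belongs to $C^1(\overline\Omega)$, and $\mathcal E_{G_0}(V,\chi)=\pi\kappa\,\overline{\chi_p}$ for all $\chi\in H^1(\Omega)$.
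\end{lem}

\begin{proof}
Set $V^*:=-i(\kappa/p+G_0)V$, with value $0$ at the zeros of $B$. Since $\kappa/p>1$, both $V$ and $V^*$ are $C^1$. Away from the zeros of $B$, write locally $B=e^{p(-t+i\vartheta)}$ with $t,\vartheta$ real, so that $t=G_0$ and $V=e^{-\kappa t+ip\vartheta}$. The Cauchy--Riemann equations give ${\star}\dif t=-\dif\vartheta$ and ${\star}\dif\vartheta=\dif t$. Using $\kappa^2/p-1=p$, we find
\[
{\star}\dif V-iG_0\,\dif V=\big((\kappa+pt)\,\dif\vartheta+i(p+\kappa t)\,\dif t\big)V=\dif V^* .
\]
Thus $V^*$ is a $G_0$-conjugate of $V$. Its trace is $-i(\kappa/p)e^{ip\eta}$, so the claim follows from \eqref{eq: conjugate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lemniscate}]
Let $\eps>0$. Lemma~\ref{lem: wente} gives $E_{G_\eps}(v-v_pV)\geq0$, that is,
\[
E_{G_\eps}(v)\geq2\Re\big(v_p\,\mathcal E_{G_\eps}(V,v)\big)-|v_p|^2\,\mathcal E_{G_\eps}(V,V).
\]
Since $\nabla V$ is bounded and $G_\eps\to G_0$ in $L^2$, we can pass to the limit on the right. By Lemma~\ref{lem: first} and $V_p=1$,
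\[
\liminf_{\eps\to0}E_{G_\eps}(v)\geq2\pi\kappa|v_p|^2-\pi\kappa|v_p|^2=\pi\kappa|v_p|^2 .
\]
On the other hand, $\sqrt{q(q-s)}\geq\kappa$ and $\sqrt{n(n+s)}\leq2|n|$ for $0<s<1$. So Proposition~\ref{prop: second} gives, for every $\eps>0$,
\[
E_{G_\eps}(w)\geq\pi\kappa|w_{-q}|^2-2\pi\sum_{n\neq-q}|n|\,|w_n|^2 .
\]
By \eqref{eq: splitting} we have $E(U)=E_{G_\eps}(v)+E_{G_\eps}(w)$ for every $\eps>0$. Adding the two bounds proves Theorem~\ref{thm: lemniscate}, and with it Theorem~\ref{thm: main}.
\end{proof}

\end{document}
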